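# Exact Time Evolution of an Orthonormal Complexity Operator in Random Matrix Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyaji, Ruan, Shibuya and Yano derived a universal curve for holographic complexity from a regularized generating function. They argued that a complexity operator with an orthonormal eigenbasis grows and saturates in the same way. We solve for the evolution of such an operator in the circular ensembles with a typical reference state. Its averaged probability distribution is obtained exactly for every time, dimension and Dyson index $\beta>0$. At large dimension its generating function has a slope, ramp and plateau, but its mean does not follow the regularized curve. We give the mean as a convergent power series on an explicit time interval. In the unitary class we prove that the first maximum occurs between $0.45$ and $0.465$ Heisenberg times, and we determine its height to within one percent. The operator saturates for every $\beta>0$, including the orthogonal class, where the regularized curve diverges.

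## 1. Introduction

A classical black hole interior grows forever, whereas a quantum system of finite entropy has finitely many states. Complexity is therefore expected to grow linearly and then saturate [1]. Miyaji, Ruan, Shibuya and Yano [2] proposed a mechanism for this that covers the observables of the complexity=anything proposal [3]. Linear growth at rate $M$ comes from poles of $\langle E_i|e^{-\alpha\mathcal C}|E_j\rangle$ at $E_i-E_j=\pm iM\alpha$, and saturation comes from level repulsion. Let $T_H$ be the Heisenberg time and $\tau=t/T_H$. After subtracting a divergence as $\alpha\to0$, they find in the unitary class

$$
\mathsf C_{\rm pole}(\tau):=\frac{\mathcal C}{MT_H}=\begin{cases}\tau-\tau^2+\frac13\tau^3,&\tau\le1,\\ \frac13,&\tau\ge1.\end{cases}\tag{1}
$$

A complexity with a normalized probability distribution requires an orthonormal basis, which the Gram–Schmidt procedure supplies [4]. Reference [2] and its sequel [5] argue that the resulting operator has the same linear growth and saturation. The argument in [2] treats the limits $t\ll T_H$ and $t\gg T_H$. The crossover is harder because the basis depends nonlinearly on the whole spectrum.

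This operator is a form of Krylov spread complexity, whose peak and plateau are known from numerical and approximate studies [6–8]. Recent analytic work gives the time dependence for three levels [9], or at large dimension under a hypothesis on the Krylov kernel [10]. For circular ensembles, the natural basis was identified in [11]. Medina-Guerra, Gornyi and Gefen [12] then obtained the infinite-time average of the distribution. To our knowledge, its time dependence has not been derived.

In this Letter we derive it in the model of [12]. Our method is an exact lattice version of Berezinskii's treatment of one-dimensional localization [13], in the jump-process form known for randomly layered media [14]. It rests on the matrix model of Killip and Nenciu [15]. The link between that model and hyperbolic Brownian motion is due to Valkó and Virág [16]. Proofs are in the Supplemental Material.

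## 2. The complexity operator and its exact distribution

Consider $N$ levels in a window of width $\Delta E$, so that $T_H=2\pi N/\Delta E$. Semiclassically, time-shifted states become orthogonal after a time $T_H/N$. We therefore set $U=e^{-i\hat HT_H/N}$, $\psi_m=U^m\psi_0$ and $\tau=m/N$. We model the eigenphases $\theta_j$ of $U$ and the weights $w_j=|\langle E_j|\psi_0\rangle|^2$ by the joint density

$$
\propto\ \prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^\beta\ \prod_jw_j^{\beta/2-1},\qquad\sum_jw_j=1 .\tag{2}
$$

An overline denotes this average, and $\kappa:=2/\beta$.

For $\beta=2$, $\psi_0$ is a uniformly random state of the window, as for an end-of-the-world brane state [17]. The thermofield double has $w_j=1/N$ instead. Equation (1) is the same for both states, since it involves only $\overline{w_iw_j}\simeq N^{-2}$ with $i\ne j$.

Geometric states of complexity at most $Mt$ span the time shifts in $[-t,t]$ [4]. We therefore orthonormalize $\psi_0,\psi_1,\psi_{-1},\psi_2,\psi_{-2},\dots$ in this order. Let $\Pi_n$ project onto the first $n$ vectors, and define

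$$
\hat n=\sum_{n=1}^{N-1}(1-\Pi_n),\qquad\hat{\mathcal C}=\frac{MT_H}{2N}\,\hat n .\tag{3}
$$

If the $\psi_m$ were orthogonal, this would give $\langle\hat{\mathcal C}\rangle\simeq Mt$. The probability that $\hat n\ge n$ at step $m$ is $F_n(m)=\overline{\|(1-\Pi_n)\psi_m\|^2}$.

The solution involves two birth–death chains on $\{0,1,2,\dots\}$, with generators

$$
(Q_\epsilon v)_k=(k+\epsilon)^2(v_{k+1}-v_k)+k^2(v_{k-1}-v_k),\qquad\epsilon=0,1 .\tag{4}
$$

For $0\le j\le N-2$, define the random durations

$$
\sigma_j=\sum_{l\ge0}\frac{\eta_{jl}}{(b_j+l)(b_j+l+1)},\qquad b_j=\frac\beta2(N-1-j),\tag{5}
$$

where the $\eta_{jl}$ are independent exponential variables of mean one.

Fix $n$ and start from $K_0=k$. Obtain $K_{j+1}$ from $K_j$ by running a chain for the time $\sigma_j$, using $Q_1$ if $j<n$ and $Q_0$ if $j\ge n$. Put $S=\sum_{j=0}^{N-1}K_j$. Define $S^+$ in the same way, except that $K_n$ is raised by one when it is reached.

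**Theorem 1.** *For all $\beta>0$, $1\le n<N$ and $m\ge0$, with $\ell_n=\lfloor n/2\rfloor+1$,*

$$
F_n(m)=\sum_{k=0}^{m}\big[\mathbb P_k(\ell_n+S\le m)-\mathbb P_k(\ell_n+S^+\le m)\big].\tag{6}
$$

At large $N$ the durations become deterministic. For $0<\xi<1$, let $K(u)$, $0\le u<1$, have generator $\kappa Q_1/(1-u)$ for $u<\xi$ and $\kappa Q_0/(1-u)$ for $u>\xi$. Put $X=\xi/2+\int_0^1K\,du$. Define $X^+$ by raising $K$ by one at $u=\xi$, and set

$$
F(\xi,\tau)=\sum_{k\ge0}\big[\mathbb P_k(X\le\tau)-\mathbb P_k(X^+\le\tau)\big].\tag{7}
$$

**Theorem 2.** *For $\Phi\in C^1[0,1]$ and $m=\lfloor N\tau\rfloor$, locally uniformly in $\tau\ge0$,*

$$
\lim_{N\to\infty}\overline{\langle\psi_m|\Phi(\hat n/N)|\psi_m\rangle}=\Phi(0)+\int_0^1\Phi'(\xi)F(\xi,\tau)\,d\xi .\tag{8}
$$

In particular, the mean complexity in units of $MT_H$ tends to

$$
\mathsf C(\tau)=\frac12\int_0^1F(\xi,\tau)\,d\xi .
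$$

The choice $\Phi=e^{-a\xi}$, with $a=\alpha MT_H/2$, gives the generating function $\mathcal G_a(\tau)=\lim\overline{\langle e^{-\alpha\hat{\mathcal C}}\rangle}$. No subtraction is needed.

## 3. Explicit example from the unitary class

For $\beta=2$ the growth phase reduces to one function. Let $y_i(\tau)$ be the power-series solution of

$$
(i+\tfrac12-\tau)\,y_i'=i(i+1)(y_{i+1}-y_i)+i^2(y_{i-1}-y_i),\qquad i\ge1,\tag{9}
$$

with $y_0=0$ and $y_i(0)=\delta_{i1}$. It converges for $|\tau|<\frac12$.

**Theorem 3.** *For $\beta=2$ and $0\le\tau\le\frac12$,*

$$
\mathsf C(\tau)=\tau-\tau^2-\frac13\int_0^\tau\frac{(\tau-\sigma)^2}{1-2\sigma}\,y_1(\sigma)\,d\sigma ,\tag{10}
$$

$$
\tau-\tau^2-\frac{\tau^3}9-\frac{\tau^5}{15}\ \le\ \mathsf C(\tau)\ \le\ \tau-\tau^2-\frac{\tau^3}9 .\tag{11}
$$

*On this interval $\mathsf C$ is strictly concave, and its maximum satisfies*

$$
0.45<\tau_*\le2\sqrt3-3<0.465,\qquad0.236<\mathsf C(\tau_*)<0.238 .\tag{12}
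$$

*The second derivative $\mathsf C''$ diverges logarithmically as $\tau\uparrow\frac12$.*

Equations (1) and (11) agree through order $\tau^2$, but their cubic terms have opposite signs. The operator stops growing before $T_H/2$, while (1) rises until $T_H$. Its first singularity is at $T_H/2$, when the classical wave front reaches the last basis vector.

## 4. Arbitrary Dyson index

For general $\beta$, consider the linear system

$$
\begin{aligned}
(k-\tau)H_k'&=\kappa(Q_0H)_k\quad(k\ge1),&&H_0=1,\quad H_{k\ge1}(0)=0,\\
(k+\tfrac12-\tau)G_k'&=\kappa(Q_1G)_k+H_k'-H_{k+1}',&&G_k(0)=2\delta_{k0}.
\end{aligned}\tag{13}
$$

It determines the Taylor coefficients recursively. Since $H_k,G_k=O(\tau^k)$, each order is a finite computation.

**Theorem 4.** *Let $\tau_\beta=\min(\frac12,\frac\beta4)$. The series $H_k$, $G_k$ and $\sum_kG_k$ converge for $|\tau|<\tau_\beta$. For $0\le\tau<\tau_\beta$,*

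$$
\mathsf C'(\tau)=\frac12\sum_{k\ge0}G_k(\tau).\tag{14}
$$

The first orders are

$$
\mathsf C=\tau-\kappa\tau^2-\kappa\Big(1-\frac{8\kappa}9\Big)\tau^3-\frac{\kappa(1-\kappa)(63-40\kappa)}{54}\,\tau^4+\cdots .\tag{15}
$$

For $\beta\ge2$ the series covers all $t<T_H/2$. At later times, Eq. (7) applies.

## 5. Universality of the ramp and the plateau

Let $\mathcal K_\beta(\tau)$ be the spectral form factor, defined as the weak limit of $\overline{|{\rm Tr}\,U^m|^2}/N$ for $m\ge1$. Let $P(\beta)$ be the large-$N$ limit of the infinite-time average of $\overline{\langle\hat n\rangle}/N$.

**Theorem 5.** *Let $\beta>0$.*

*(a) As $a\to\infty$, in the sense of Laplace transforms in $\tau$,*

$$
a\,\mathcal G_a(\tau)\to\tfrac12\delta(\tau)+\kappa+\mathcal K_\beta(\tau).\tag{16}
$$

*(b) As $\tau\to\infty$, $\mathsf C(\tau)\to\frac12P(\beta)$.*

Part (a) recovers the generating function of [2] for $\alpha MT_H\gg1$. The delta function is the slope $ae^{-2a\tau}$, and $\mathcal K_\beta$ supplies the ramp and plateau. The extra constant $\kappa$ comes from the fluctuating weights. The two approaches thus agree at large $a$, and differ in the limit $a\to0$ that defines the mean.

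The constant $P(\beta)$ was computed in closed form in [12], with $P(1)\approx0.303$, $P(2)\approx0.376$ and $P(4)\approx0.429$. Part (b) shows that the curve actually converges to this time average. In the unitary class it falls from about $0.237$ to about $0.188$, compared with the plateau $1/3$ in (1).

The role of level repulsion also changes. For an unfolded pair correlation $R_2(\omega)$, the pole prescription gives

$$
\mathsf C_{\rm pole}(\tau)=\frac1{2\pi^2}\int R_2(\omega)\,\frac{1-\cos2\pi\omega\tau}{\omega^2}\,d\omega .\tag{17}
$$

This is bounded if and only if $\int R_2/\omega^2\,d\omega<\infty$. Necessity follows by averaging over $\tau$ and applying Fatou's lemma. For $R_2\asymp|\omega|^\beta$ at small $\omega$, the condition is $\beta>1$. The logarithmic growth at $\beta=1$ was found in [18], and [2] allows for such corrections.

The operator (3) saturates for every $\beta>0$. The only spectral input in the proof of part (b) is that $R_2$ is locally bounded, which also holds for independent levels.

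## 6. Conclusion

We have computed the averaged distribution of an orthonormal complexity operator at all times, and its mean explicitly through the growth phase. The solution confirms the slope, ramp and plateau of [2], and it replaces the regularized curve (1) by Eqs. (7), (10) and (14).

The results concern ensemble averages in the model (2). The identification of (3) with a bulk observable is taken from [2,4]. We have not solved the equal-weight thermofield double, for which the independence used in Appendix A fails.

# Supplemental Material

Constants $C$ may change from line to line. Both chains are non-explosive, because $Q_\epsilon$ applied to the function $k+1$ is at most $2(k+1)$. Bounded solutions of their resolvent and backward equations are therefore given by the usual probabilistic formulas. Note also that $Q_1$ is a symmetric matrix.

## Appendix A. The distribution at finite $N$

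### A.1 One scatterer

**Lemma.** *Let $\gamma$ have density $\frac b\pi(1-|\gamma|^2)^{b-1}$ on the unit disc, with $b>0$. Let $\sigma$ be given by (5) with $b_j=b$, and put $\varphi_k^\epsilon(\zeta)=(1-|\zeta|^2)^\epsilon|\zeta|^{2k}$. Then for $|\zeta|<1$,*

$$
V_k^{(b)}:=\mathbb E\,\varphi_k^\epsilon\Big(\frac{\zeta+\gamma}{1+\bar\zeta\gamma}\Big)=\sum_l\mathbb E\big(e^{\sigma Q_\epsilon}\big)_{kl}\,\varphi_l^\epsilon(\zeta).\tag{A1}
$$

*Proof.* The Laplacian $\Delta=(1-|\zeta|^2)^2\partial\bar\partial$ commutes with automorphisms of the disc. On functions of $q=|\zeta|^2$ it acts as $(1-q)^2\partial_qq\,\partial_q$. This gives $\Delta\varphi_k^\epsilon=\sum_l(Q_\epsilon)_{kl}\varphi_l^\epsilon$.

Relative to the invariant measure $d^2\gamma/[\pi(1-|\gamma|^2)^2]$, the density of $\gamma$ is $\pi_b=b(1-|\gamma|^2)^{b+1}$. Differentiation gives

$$
\Delta\pi_b=b(b+1)(\pi_b-\pi_{b+1}).
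$$

Both $\pi_b$ and its gradient vanish on the circle. Green's identity therefore yields

$$
Q_\epsilon V^{(b)}=b(b+1)\big(V^{(b)}-V^{(b+1)}\big).
$$

Since $V^{(b)}$ is bounded in $k$, $V_k^{(b)}$ is the mean of $V^{(b+1)}$ along the chain started at $k$ and stopped at an exponential time of rate $b(b+1)$. Iterate this relation. As $L\to\infty$, $V_l^{(b+L)}\to\varphi_l^\epsilon(\zeta)$, and the accumulated time increases to $\sigma$. Almost surely the chain does not jump at $\sigma$, so bounded convergence proves (A1). ∎

### A.2 Proof of Theorem 1

We use two published facts. In the basis obtained by orthonormalizing $\psi_0,\psi_1,\psi_2,\dots$, one has $U=\Theta_0\cdots\Theta_{N-1}$ [19]. For $j\le N-2$, the factor $\Theta_j$ acts on sites $j,j+1$ as

$$
\begin{pmatrix}\bar\alpha_j&\rho_j\\ \rho_j&-\alpha_j\end{pmatrix},\qquad\rho_j=\sqrt{1-|\alpha_j|^2},
$$

and $\Theta_{N-1}$ multiplies the last site by $\bar\alpha_{N-1}$. Under (2) the $\alpha_j$ are independent [15]. For $j\le N-2$, $\alpha_j$ has the law in the Lemma with $b=b_j$, and $\alpha_{N-1}$ is uniform on the circle.

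Let $r=|z|^2<1$, and let $A_j$ be the components of $A=\sum_{m\ge0}z^m\psi_m$. Let $B_j$ be the $j$th component of $\Theta_j\cdots\Theta_{N-1}A$. The equation $A=\psi_0+zUA$ reads

$$
A_0=1+zB_0,\qquad A_{j+1}=z(\rho_jA_j-\alpha_jB_{j+1}),\qquad B_j=\bar\alpha_jA_j+\rho_jB_{j+1},
$$

with $B_{N-1}=\bar\alpha_{N-1}A_{N-1}$. Its solution is $B_j=f_jA_j$, where $f_{N-1}=\bar\alpha_{N-1}$ and

$$
f_j=\frac{\bar\alpha_j+zf_{j+1}}{1+\alpha_jzf_{j+1}},\qquad A_0=\frac1{1-zf_0},\qquad A_{j+1}=\frac{z\rho_jA_j}{1+\alpha_jzf_{j+1}} .
$$

Put $q_j=|f_j|^2$ and $J_j=|A_j|^2(1-rq_j)$. The identity $1-q_j=\rho_j^2(1-rq_{j+1})/|1+\alpha_jzf_{j+1}|^2$ gives

$$
J_{j+1}=r\,\frac{1-q_j}{1-rq_j}\,J_j=J_j-(1-r)|A_j|^2 .
$$

Since $q_{N-1}=1$, it follows that $J_n=(1-r)\sum_{j\ge n}|A_j|^2$.

A common rotation of all $\alpha_j$ preserves their law and every $q_j$, while rotating $f_0$. The average of $J_0$ over this rotation is one. Hence

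$$
\overline{J_n}=r^n\ \overline{\prod_{j<n}\frac{1-q_j}{1-rq_j}} .\tag{A2}
$$

Expand $(1-rq_0)^{-1}=\sum_kr^kq_0^k$, and average successively over $\alpha_0,\alpha_1,\dots$. At step $j$, apply the Lemma with $\zeta=zf_{j+1}$.

- For $j<n$, the Lemma with $\epsilon=1$ turns $(1-q_j)q_j^{K_j}$ into $(1-rq_{j+1})(rq_{j+1})^{K_{j+1}}$. If $j+1<n$, the next factor in (A2) converts this into $r^{K_{j+1}}(1-q_{j+1})q_{j+1}^{K_{j+1}}$.
- At $j+1=n$, what remains is $(rq_n)^{K_n}-(rq_n)^{K_n+1}$.
- For $j\ge n$, the Lemma with $\epsilon=0$ turns $q_j^{K_j}$ into $(rq_{j+1})^{K_{j+1}}$. The process ends with $q_{N-1}=1$.

The result is

$$
\overline{J_n}=r^n\sum_k\big(\mathbb E_kr^S-\mathbb E_kr^{S^+}\big).\tag{A3}
$$

This does not depend on $\arg z$. By Parseval's identity, $\overline{J_n}/(1-r)=\sum_mr^mD_n(m)$, where $D_n(m)$ is the mean squared distance from $\psi_m$ to ${\rm span}(\psi_0,\dots,\psi_{n-1})$.

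The range of $\Pi_n$ is this span multiplied by $U^{-\lfloor(n-1)/2\rfloor}$. Thus $F_n(m)=D_n(m+\lfloor(n-1)/2\rfloor)$. Comparing coefficients of $r$ gives (6). ∎

The same computation with $n=0$, starting from $\overline{|A_0|^2}=\overline{(1-rq_0)^{-1}}$, gives

$$
\sum_{m\ge0}r^m\,\overline{|\langle\psi_0|\psi_m\rangle|^2}=\sum_k\mathbb E_kr^S .\tag{A4}
$$

## Appendix B. The large-$N$ limit

### B.1 Proof of Theorem 2

*Fixed starting point.* From (5), $\mathbb E\sigma_j=1/b_j$ and ${\rm Var}\,\sigma_j\le b_j^{-3}$. Hence $\sum_{j<uN}\sigma_j\to-\kappa\log(1-u)$ in probability, uniformly on compact subsets of $[0,1)$.

Realize the discrete and limiting processes on the same continuous-time chains. Almost surely there is no jump at the limiting switching time. The $Q_0$ chain is a time-changed simple random walk, so it is absorbed at zero after finitely many jumps. Therefore, for fixed $k$ and $n/N\to\xi$, we have $(\ell_n+S)/N\to X$ in probability. The same holds for $S^+$ and $X^+$.

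*Summation over $k$.* The function $W_k=(k+1)^{-4}$ satisfies $Q_\epsilon W\le CW$, and raising $K$ only lowers $W$. By (5), $\mathbb E\exp(C\sum_{j<N/2}\sigma_j)$ is bounded for large $N$. The supermartingale inequality then gives

$$
\mathbb P_k\Big(\min_{j\le N/2}K_j\le\sqrt k\Big)\le Ck^{-2}.
$$

Consequently, for $k\ge1$ and uniformly in $n$ and large $N$,

$$
\mathbb E_ke^{-sS/N}\le e^{-s\sqrt k/2}+Ck^{-2}.\tag{B1}
$$

The same bound holds for $S^+$ and for the limits. With $r=e^{-s/N}$, dominated convergence gives

$$
(1-r)\sum_mr^mF_n(m)\ \to\ J(\xi,s):=s\int_0^\infty e^{-s\tau}F(\xi,\tau)\,d\tau .
$$

Multiply by $\Phi(n/N)-\Phi((n-1)/N)$ and sum over $n$. Since $0\le F_n\le1$, this proves (8) after Laplace transformation.

*Removing the transform.* The operators $U^{\pm1}$ map ${\rm Ran}\,\Pi_n$ into ${\rm Ran}\,\Pi_{n+2}$, so $F_{n+2}(m\pm1)\le F_n(m)$. It follows that

$$
\sum_n|F_n(m+1)-F_n(m)|\le4 .\tag{B2}
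$$

The averages in (8), linearly interpolated, are thus uniformly Lipschitz in $\tau$. By Arzelà–Ascoli and uniqueness of Laplace transforms, they converge locally uniformly. The limit equals the right side of (8) almost everywhere. That side is right-continuous by (B1), so equality holds everywhere. ∎

### B.2 Proof of Theorem 5(a)

Let $h_k(s)=\mathbb E_k\exp(-s\int_0^1K\,du)$ for the process that uses $Q_0$ throughout. Two copies of a nearest-neighbour chain cannot cross without meeting, so $h_k$ decreases in $k$. Thus the differences $d_k=h_k-h_{k+1}$ are nonnegative, and they sum to one.

The process restarted at $\xi$ is a copy of this one, rescaled by $1-\xi$. Therefore

$$
J(\xi,s)=\sum_k\mathbb E_k\Big[e^{-s\int_0^\xi(K+\frac12)du}\,d_{K(\xi)}\big(s(1-\xi)\big)\Big].\tag{B3}
$$

Because $Q_1$ is symmetric, we may reverse the path on $[0,\xi]$. Writing $\tilde K$ for the reversed path,

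$$
1-J=\sum_ld_l\big(s(1-\xi)\big)\,\mathbb E_l\big[1-e^{-s\int_0^\xi(\tilde K+\frac12)du}\big].
$$

The expectation divided by $s\xi$ tends to $l+\frac12$ as $\xi\to0$. It is at most $C(l+\frac12)$ for $\xi\le\frac12$, since $Q_1(k+\frac12)=2(k+\frac12)$. By (B1), the sum $\sum_ll\,d_l$ converges locally uniformly in $s$. Hence

$$
\frac{1-J}{s\xi}\to\sum_l(l+\tfrac12)d_l(s)=\frac12+\sum_{k\ge1}h_k(s).
$$

By (8), the Laplace transform of $a\mathcal G_a$ is $\frac as e^{-a}+\frac{a^2}s\int_0^1e^{-a\xi}(1-J)\,d\xi$. It has the same limit as $a\to\infty$.

Finally, averaging over the weights gives

$$
N\,\overline{|\langle\psi_0|\psi_m\rangle|^2}=\frac{\kappa N+\overline{|{\rm Tr}\,U^m|^2}}{N+\kappa}.
$$

By (A4), $\sum_{k\ge1}h_k$ is therefore the Laplace transform of $\kappa+\mathcal K_\beta$. ∎

### B.3 Proof of Theorem 5(b)

In the energy basis,

$$
\overline{\langle\hat n\rangle}/N=P_N+\int_{-N/2}^{N/2}e^{2\pi i\omega\tau}\mu_N(\omega)\,d\omega ,
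$$

where $P_N$ is the diagonal part, equal to the infinite-time average. We have $|\hat n_{ij}|\le N$, and the mean of $\sqrt{w_iw_j}$ at fixed levels is at most $1/N$. Hence $|\mu_N|\le R_2^{(N)}$, the unfolded pair correlation.

Let $\Lambda$ be the characteristic polynomial of the ensemble with $N-2$ levels. Then $R_2^{(N)}(\omega)$ equals

$$
|2\sin(\pi\omega/N)|^\beta\ \overline{|\Lambda(1)\Lambda(e^{2\pi i\omega/N})|^\beta}
$$

times a normalization ratio of order $N^{-\beta}$. The Morris integral gives $\overline{|\Lambda(1)|^{2\beta}}=O(N^{2\beta})$ [20]. By Cauchy–Schwarz, $R_2^{(N)}\le C|\omega|^\beta$.

Pass to a subsequence along which $P_N\to P$ and $\mu_N$ converges weakly to a locally bounded $\mu$. By (B2), we may assume that the curves also converge at negative times.

Convolve with $\chi_\varepsilon(\tau)=\varepsilon^{-1}\chi(\tau/\varepsilon)$, where $\chi$ is a Schwartz function of integral one whose Fourier transform has compact support. Poisson summation and the limit $N\to\infty$ give

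$$
(2\mathsf C*\chi_\varepsilon)(\tau)=P+\int e^{2\pi i\omega\tau}\hat\chi(\varepsilon\omega)\mu(\omega)\,d\omega .
$$

The integral tends to zero as $\tau\to\infty$, by the Riemann–Lebesgue lemma. By (B2), the convolution changes $\mathsf C$ by $O(\varepsilon)$ uniformly. Thus $2\mathsf C(\tau)\to P$, which also shows that $P$ does not depend on the subsequence. ∎

## Appendix C. The growth phase

### C.1 Convergence of the series

Fix $\tau_1<\tau_\beta$. Let $x(\tau)$ solve $x'=\kappa(1+x)^2$ with $x(0)>0$. Since $(1+x)^{-1}$ decreases at rate $\kappa$ and $\kappa\tau_1<\frac12$, we can choose $x(0)$ so that $x(\tau_1)<1$. Put $\Psi_k=2e^{L\tau}x^k$, so that

$$
\Psi_k'=\big[L+\kappa k(1+x)^2/x\big]\Psi_k .
$$

Replace every Taylor coefficient of $H_k$ and $G_k$ by its absolute value. We claim that all truncations of the resulting series are at most $\Psi_k$ on $[0,\tau_1]$. This holds in degree zero. Suppose it holds in degree $p$.

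Divide (13) by $k-\tau$ or by $k+\frac12-\tau$. The reciprocals of these factors have positive Taylor coefficients. For the $H$ series truncated at degree $p+1$, the derivative is then at most

$$
\frac{\kappa k^2}{k-\tau}(\Psi_{k+1}+2\Psi_k+\Psi_{k-1})\le\big[\kappa k(1+x)^2/x+C\big]\Psi_k .
$$

The source in the $G$ equation is thus at most $C(k+1)\Psi_k$. So the truncated $G$ series obeys a derivative bound of the same form. The constant $C$ does not depend on $p$, $k$ or $L$. Taking $L\ge C$ and integrating closes the induction.

The series therefore converge for $|\tau|<\tau_\beta$. Together with their derivatives, they decay geometrically in $k$ on compact subsets of this disc. The same argument, with $\kappa=1$ and a larger prefactor in $\Psi$, applies to (9) for $|\tau|<\frac12$.

### C.2 Proof of Theorem 4

Let $g_k(s)$ be $s$ times the integral over $\xi\in(0,1)$ of the $k$th term in (B3). Then $g_k\ge0$ and

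$$
\sum_kg_k(s)=2s^2\int_0^\infty e^{-s\tau}\mathsf C(\tau)\,d\tau .\tag{C1}
$$

In the variable $s'=s(1-u)$, the chains have generators $\kappa Q_\epsilon/s'$ and run from $s'=s$ down to zero. Conditioning on the first jump gives

$$
h_k'=\frac\kappa s(Q_0h)_k-kh_k,\qquad g_k'=\frac\kappa s(Q_1g)_k-(k+\tfrac12)g_k+d_k .\tag{C2}
$$

For $\tau_1<\tau_\beta$, define from the series

$$
\tilde h_k(s)=H_k(0)+\int_0^{\tau_1}e^{-s\tau}H_k'(\tau)\,d\tau ,
$$

and define $\tilde g_k$ from $G_k$ in the same way. Put $\tilde d_k=\tilde h_k-\tilde h_{k+1}$. Using (13) and one integration by parts, $\tilde h$ and $\tilde g$ satisfy (C2) up to the terms

$$
-\frac\kappa se^{-s\tau_1}Q_0H(\tau_1),\qquad-\frac\kappa se^{-s\tau_1}Q_1G(\tau_1).
$$

By C.1, these are $O(e^{-s\tau_1})$ in $\ell^1$ for $s\ge1$. We apply the Feynman–Kac formula to the differences, starting from $s=1$.

1. The difference $h-\tilde h$ vanishes at $k=0$ and is damped at rate at least one elsewhere. Hence $\|h-\tilde h\|_\infty=O(e^{-s\tau_1})$.
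2. Since $d_k\ge0$, we have $\sum_{k\ge k_0}d_k=h_{k_0}$. Split the sum at $k_0$ equal to a large multiple of $s$, and use the geometric decay of $\tilde h$. This gives $\|d-\tilde d\|_1=O(se^{-s\tau_1})$.
3. The $Q_1$ evolution is a contraction in $\ell^1$ by symmetry, and the damping rate is at least $\frac12>\tau_1$. Hence $\|g-\tilde g\|_1=O(se^{-s\tau_1})$.

Put $\tilde{\mathsf C}(\tau)=\frac12\int_0^\tau\sum_kG_k$. Insert the last estimate in (C1) and integrate by parts twice. As $s\to+\infty$,

$$
\int_0^{\tau_1}e^{s(\tau_1-\tau)}\big[\mathsf C(\tau)-\tilde{\mathsf C}(\tau)\big]d\tau=O(1/s).
$$

The left side is an entire function of exponential type, bounded in the left half-plane and on the positive axis. By the Phragmén–Lindelöf principle it is bounded everywhere, so it vanishes identically. Hence $\mathsf C=\tilde{\mathsf C}$ on $[0,\tau_1]$. ∎

### C.3 Proof of Theorem 3

Set $\kappa=1$. By Theorem 4 it suffices to prove (10) as an identity of Taylor series. The correspondence $\tau^p/p!\leftrightarrow s^{-p}$ turns (13) into (C2). We therefore regard $h_k$ and $g_k$ as formal series in $1/s$, both of order $s^{-k}$. Define

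$$
u_j=\frac{s^j}{j!}\sum_k\binom kjd_k,\qquad v_j=\frac{s^j}{j!}\sum_k\binom kjg_k .
$$

Each order involves finitely many terms. Taking differences in (C2) gives $d_k'=(Q_1d)_k/s-kd_k+h_{k+1}$. Now use the symmetry of $Q_1$ and the identities

$$
Q_1\binom kj=j(j+1)\binom kj+j^2\binom k{j-1},\qquad k\binom kj=(j+1)\binom k{j+1}+j\binom kj .
$$

They give

$$
\begin{aligned}
u_j'&=-j(u_j-u_{j-1})+\frac js\big[(j+2)u_j-(j+1)u_{j+1}\big],\\
v_j'&=u_j-\tfrac12v_j-j(v_j-v_{j-1})+\frac1s\big[j(j+2)v_j-(j+1)^2v_{j+1}\big].
\end{aligned}
$$

With $u_0=1$, the first equation has a unique formal solution. Substitution shows that it is $u_j=1+j/s$.

Write $v_j=\sum_i(-1)^i\binom ji\phi_i$, and let $Z_i(\tau)$ be the Taylor series corresponding to $\phi_i$. We use

$$
(j+1)^2\binom j{i-1}=i(i+1)\binom j{i+1}+i(2i+1)\binom ji+i^2\binom j{i-1}.
$$

The equation for $v$ becomes

$$
(i+\tfrac12-\tau)Z_i'=(i+1)^2Z_{i+1}-(2i^2+i+1)Z_i+i(i-1)Z_{i-1}-\delta_{i1},
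$$

with $Z_i(0)=2\delta_{i0}$ and $Z_0=2\mathsf C'$. In particular, $\mathsf C''(0)=-2$ and $Z_i'(0)=-\frac23\delta_{i1}$ for $i\ge1$.

Differentiate once and put $Z_i'=-2y_i/(3i)$ for $i\ge1$. The equations with $i\ge1$ become (9). The equation with $i=0$ becomes

$$
\mathsf C'''(\tau)=-\frac{2\,y_1(\tau)}{3(1-2\tau)} .\tag{C3}
$$

This proves (10) for $\tau<\frac12$. The endpoint follows by continuity, using the bound on $y_1$ below.

The system (9) obeys a comparison principle on $[0,\frac12)$. Its off-diagonal coefficients are nonnegative, and $y_i\to0$ locally uniformly as $i\to\infty$, so the usual first-crossing argument applies. Direct substitution verifies two comparison functions:

- A subsolution is $\underline y_1=(1-\frac23\tau)^3$, with $\underline y_i=0$ for $i\ge2$.
- A supersolution is $\bar y_1=1-2\tau+\frac{12}5\tau^2$, with $\bar y_i=\frac85\tau$ for $i\ge2$.

Therefore

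$$
1-2\tau\le(1-\tfrac23\tau)^3\le y_1\le1-2\tau+\tfrac{12}5\tau^2 .\tag{C4}
$$

By (C3) and (C4), $\mathsf C''\le-2$, and $\mathsf C''$ diverges logarithmically at $\frac12$.

Write $\mathsf C=\tau-\tau^2-\tau^3/9-\mathcal E$. For $0\le\sigma\le\tau\le\frac12$ we have $\tau-\sigma\le\tau(1-2\sigma)$. Equations (10) and (C4) then give

$$
0\le\mathcal E\le\frac{4\tau}5\int_0^\tau(\tau-\sigma)\sigma^2d\sigma=\frac{\tau^5}{15},\qquad0\le\mathcal E'\le\frac{8\tau^4}{15}.
$$

The first bound is (11). The second shows that $\mathsf C'(0.45)>0.01$ and $\mathsf C'(2\sqrt3-3)\le0$. Finally, the lower bound in (11) exceeds $0.236$ at $\tau=0.45$, and the upper bound never exceeds $0.2377$. This proves (12). ∎
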